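\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{itemsep=2pt,topsep=4pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\iHom}{\underline{\operatorname{Hom}}}

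\title{The smallest non-semisimple tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the structure of the non-semisimple finite tensor categories over $\mathbb{C}$ of Frobenius--Perron dimension less than $16$, without assuming integrality, a pivotal structure or a braiding. Such a category is pointed, or is an extension of the representation category of Sweedler's Hopf algebra by a group of order $2$ or $3$, or is the Deligne product of that category with a Fibonacci category. The dimensions which occur below $16$ are therefore exactly $4$, $8$, $9$, $12$ and $10+2\sqrt5$. The last is the least irrational dimension of a non-semisimple finite tensor category, and precisely two categories attain it.
\end{abstract}

\maketitle

% ======================================================================
\section{A non-technical introduction}
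% ======================================================================

Hopf algebras of small dimension have been understood for a long time. D.\ \c{S}tefan \cite{St} treated dimension $8$, among others, and S.\ Natale \cite{Na} treated dimension $12$. Much less is known about the same problem for finite tensor categories. Arguments with grouplike elements, the antipode and the dual Hopf algebra are unavailable there, and the Frobenius--Perron dimension need not be an integer.

P.\ Etingof and S.\ Gelaki showed that Sweedler's Hopf algebra is, up to twist, the only non-semisimple quasi-Hopf algebra of dimension $4$ \cite{EG04}. D.\ Bulacu and M.\ Misurati showed that there is none of dimension $6$ \cite{BM}. Very recently P.\ Etingof, S.\ Gelaki, D.\ Nikshych and V.\ Ostrik proved that finite tensor categories of prime dimension are semisimple \cite{EGNO26}, and Etingof and Nikshych proved the same for a product of two distinct primes \cite{EN}. These theorems do not reach the dimensions $8$, $9$ and $12$, and they say nothing about irrational dimensions.

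Here we treat all real dimensions below $16$ at once. We first show that, in this range, the projective cover of the unit object is built from invertible objects. Counting leaves two exceptions, and both are ruled out by computing an eigenvalue of a braiding. The invertible objects then generate a direct summand of the category. If this summand is proper, it is the representation category of Sweedler's algebra, and we find all ways in which it can be enlarged.

Section~\ref{sec:tech} states the results precisely, and Section~\ref{sec:prelim} collects background. Section~\ref{sec:unit} determines the projective cover of the unit, and Section~\ref{sec:sweedler} completes the classification.

% ======================================================================
\section{Technical introduction}\label{sec:tech}
% ======================================================================

Let $\C$ be a finite tensor category. Write $P_X$ for the projective cover of a simple object $X$. The Frobenius--Perron dimension of $\C$ is the sum of $\FPdim(X)\FPdim(P_X)$ over the simple objects, and it equals $\dim H$ when $\C=\Rep(H)$ for a quasi-Hopf algebra $H$. We call $\C$ \emph{pointed} if all its simple objects are invertible.

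Let $H_4$ be Sweedler's Hopf algebra. The category $\Rep(H_4)$ has four indecomposable objects: two invertible objects $\one$ and $g$, and their projective covers, each with composition factors $\one$ and $g$. A \emph{Fibonacci category} is a fusion category with simple objects $\one,L$ and $L\otimes L\cong\one\oplus L$. There are exactly two, and they are Galois conjugate \cite{Os}.

\begin{maintheorem}\label{thm:intro}
Let $\C$ be a non-semisimple finite tensor category with $\FPdim(\C)<16$. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\C$ is pointed, and $\FPdim(\C)\in\{4,8,9,12\}$.
\item $\C$ is faithfully graded by $\mathbb{Z}/2$ or $\mathbb{Z}/3$, with trivial component $\Rep(H_4)$.
\item $\C\simeq\F\boxtimes\Rep(H_4)$ for a Fibonacci category $\F$.
\end{enumerate}
\end{maintheorem}

The theorem gives the initial segment of the set of possible dimensions, and it applies in particular to quasi-Hopf algebras.

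\begin{maincorollary}
The Frobenius--Perron dimensions less than $16$ of non-semisimple finite tensor categories are exactly $4$, $8$, $9$, $12$ and $10+2\sqrt5$. Up to tensor equivalence, exactly two non-semisimple finite tensor categories have dimension $10+2\sqrt5$.
\end{maincorollary}

\begin{maincorollary}
A non-semisimple quasi-Hopf algebra of dimension less than $16$ either has only one-dimensional simple modules, or is isomorphic as an algebra to $H_4\times M_2(\mathbb{C})$ or to $H_4\times M_2(\mathbb{C})\times M_2(\mathbb{C})$.
\end{maincorollary}

We do not enumerate the equivalence classes within (a) and (b). Those in (a) come from basic quasi-Hopf algebras, for which see \cite{EG04,EG06,An}. Those in (b) are governed by the extension theory of finite tensor categories \cite{DN}, and the relevant Brauer--Picard group is computed in \cite{BN}.

The proof uses two recent theorems: the semisimplicity theorem of \cite{EN}, and the characterization of exact algebras by K.\ Coulembier, M.\ Stroi\'nski and D.\ Tubbenhauer \cite{CST}. Our estimates for projective covers are of the kind used by Etingof in prime dimension \cite{Et}. Proposition~\ref{prop:braiding} is a categorical form of two ideas from the theory of pointed Hopf algebras: the infinitesimal braiding \cite{AS} and the braided commutativity of cohomology \cite{MPSW}. Non-semisimple analogues of near-group categories, which are related to one case of Section~\ref{sec:sweedler}, are studied in \cite{ES}.

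\subsection*{Global conventions}
The ground field is $\mathbb{C}$, and tensor categories are as in \cite{EGNO}; in particular $\one$ is simple. For a finite tensor category $\C$ we put $N=\FPdim(\C)$ and let $G$ be the group of isomorphism classes of invertible objects. We write $d_X=\FPdim(X)$ for any object $X$. For simple $X$ we write $p_X=\FPdim(P_X)$, and $[Y:X]=\dim\Hom(P_X,Y)$ for the composition multiplicity. Duals are fixed by the adjunctions
\begin{gather*}
\Hom(X\otimes U,V)\cong\Hom(U,{}^*X\otimes V),\qquad \Hom(X^*\otimes U,V)\cong\Hom(U,X\otimes V),\\
\Hom(U\otimes X,V)\cong\Hom(U,V\otimes X^*).
\end{gather*}
A \emph{block subcategory} is a tensor subcategory $\C_0$ such that $\C=\C_0\oplus\C_1$ as abelian categories for some $\C_1$. By adjunction, $\C_1$ is then stable under tensoring with $\C_0$ on either side. Finally, $\varphi=(1+\sqrt5)/2$.

% ======================================================================
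\section{Preliminaries}\label{sec:prelim}
% ======================================================================

\subsection{Projective covers}

We use the following facts from \cite[Section 2]{EO}; see also \cite[Sections 4.4, 6.1 and 6.4]{EGNO}.
\begin{enumerate}[label=(P\arabic*)]
\item Projective and injective objects coincide. They are stable under duality and under tensoring with any object. The category is semisimple if and only if $\one$ is projective.
\item The socle of $P_X$ is simple of dimension $d_X$.
\item $\Ext^1(\one,\one)=0$.
\end{enumerate}
If $X$ is simple and noninvertible, then ${}^*X\otimes X$ has length at least $2$, so $d_X\ge\sqrt2$. The \emph{orbit} of a simple object $X$ is $XG=\{X\otimes h:h\in G\}$, and its \emph{mass} is $m(X)=|XG|\,d_Xp_X$. Thus $N$ is the sum of the masses of the orbits.

\begin{lemma}\label{lem:mass}
Let $\C$ be a finite tensor category.
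\begin{enumerate}[label=(\alph*)]
\item For simple $X$ we have $d_Xp_X=\sum_Y[X\otimes Y:X]\,p_Y$, where $Y$ runs over the simple objects. Hence $m(X)\ge|G|\,p_\one$.
\item If $L$ is a noninvertible composition factor of $P_\one$, then $L$ is not projective, $p_\one\ge2+d_L$ and $p_L\ge2d_L+1$.
\item If all composition factors of $P_\one$ are invertible, then the objects with only invertible composition factors form a block subcategory of dimension $|G|\,p_\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the object $X^*\otimes P_X$ is projective, and it contains $P_Y$ with multiplicity $\dim\Hom(X^*\otimes P_X,Y)=[X\otimes Y:X]$. The stabilizer of $X$ in $G$ contributes $|G|\,p_\one/|XG|$ to the sum.

For (b), the image of a nonzero map $P_L\to P_\one$ contains the socle of $P_\one$, which is invertible by (P2). So $P_L$ has an invertible composition factor. It is therefore not simple, and its top and socle are two further factors of dimension $d_L$. Similarly, the top and socle of $P_\one$ are two factors besides $L$.

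For (c), each $P_h\cong P_\one\otimes h$ with $h\in G$ has only invertible factors. Let $X$ be simple and noninvertible. The image of a nonzero map $P_h\to P_X$ would contain the socle of $P_X$, which is noninvertible. So $P_X$ has no invertible factor, and the claim follows.
\end{proof}

\begin{theorem}[{\cite[Theorem A]{EN}}]\label{thm:pq}
A finite tensor category whose dimension is a product of two distinct primes is semisimple.
\end{theorem}

\subsection{Exact algebras}

An algebra $A$ in a finite tensor category $\C$ is \emph{exact} if its category of right modules $\C_A$ is an exact module category. The main theorem of \cite{CST} states that an algebra is exact if and only if it is a finite product of simple algebras. In particular, $A$ is simple if and only if $\C_A$ is exact and indecomposable, and likewise for left modules. In that case the category of bimodules ${}_A\C_A$ is a finite tensor category of the same dimension as $\C$ \cite[Sections 7.12 and 7.16]{EGNO}. If ${}_A\C_A$ is semisimple then so is $\C$, because duals of fusion categories are semisimple \cite[Theorem 2.18]{ENO}.

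For any object $X$, the object ${}^*X\otimes X$ is an algebra, and $X$ is a right module over it.

\begin{lemma}\label{lem:exact}
Let $\C_0$ be a block subcategory of $\C$, possibly $\C$ itself. Let $X\in\C$ be simple, and let $A$ be the component of ${}^*X\otimes X$ in $\C_0$.
\begin{enumerate}[label=(\alph*)]
\item $A$ is a simple algebra in $\C$.
\item There is an object $B\in\C$ which contains $\one$ and satisfies $d_B=d_X^2/d_A$.
\item An $A$-bimodule $T$ has dimension $d_T/d_A$ in ${}_A\C_A$. Moreover ${}_A(\C_0)_A$ is a block subcategory of ${}_A\C_A$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that projective objects of $\C_0$ are projective in $\C$. So $\C$ is an exact right $\C_0$-module category, and $X$ generates an indecomposable summand of it. The subalgebra $A$ is the internal endomorphism algebra of $X$ in this module category. By \cite[Theorem 7.10.1]{EGNO} and \cite{CST}, it is simple in $\C_0$. Its subobjects all lie in $\C_0$, so it is simple in $\C$.

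It follows that $\C_A$ is exact and indecomposable. Hence the sum of the simple objects of $\C$ acts on the Grothendieck group of $\C_A$ by an irreducible nonnegative matrix \cite[Section 7.7]{EGNO}. The Frobenius--Perron theorem now gives:
\begin{itemize}
\item[$(*)$] a real function $f$ on the objects of $\C_A$ which is additive on exact sequences and satisfies $f(Y\otimes M)=d_Yf(M)$ for all $Y\in\C$ is a multiple of $M\mapsto d_M$.
\end{itemize}

For (b), recall that the internal Hom of $\C_A$ is exact in both variables, and that
\[
\iHom(Y\otimes M,Y'\otimes M')\cong Y'\otimes\iHom(M,M')\otimes Y^*
\]
\cite[Section 7.9]{EGNO}. Applying $(*)$ in each variable shows that $\iHom(M,M')$ has dimension $\kappa\,d_Md_{M'}$ for a constant $\kappa$. Since $\iHom(A,A)=A$, we have $\kappa=1/d_A$. Take $B=\iHom(X,X)$.

For (c), the functor $-\otimes_AT$ is exact because $\C_A$ is exact. So $(*)$ gives $d_{M\otimes_AT}=d_Md_T/d_A$. Thus $T\mapsto d_T/d_A$ is a positive character of the Grothendieck ring of ${}_A\C_A$, and so it is the Frobenius--Perron dimension. Finally, the components of a bimodule in $\C_0$ and $\C_1$ are sub-bimodules.
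\end{proof}

\subsection{Fibonacci and Ising categories}

An \emph{Ising category} is a fusion category with simple objects $\one,g,L$, where $g$ is invertible and $L\otimes L\cong\one\oplus g$. Every Fibonacci or Ising category admits a modular structure. In the Fibonacci case the twist $\theta_L$ is a primitive fifth root of unity \cite{Os}, \cite[Section 5.3]{RSW}. In the Ising case $\theta_L$ is a primitive sixteenth root of unity and $\theta_g=-1$ \cite[Appendix B]{DGNO}.

\begin{lemma}\label{lem:eigen}
Let $\SSS$ be a Fibonacci or Ising category with noninvertible simple object $L$. Let $\sigma_X\colon X\otimes L\to L\otimes X$ be a half-braiding on $L$. Then $\sigma_L+\id_{L\otimes L}$ is invertible.
\end{lemma}

\begin{proof}
Choose a modular structure with braiding $c$. Then $\mathcal{Z}(\SSS)\simeq\SSS\boxtimes\SSS^{\mathrm{rev}}$, and the forgetful functor is the tensor product. The objects lying over $L$ are $L\boxtimes h$ and $h\boxtimes L$ with $h$ invertible, and $c_{h,h}^2=\id$. So $\sigma_L^2$ has the eigenvalues of $c_{L,L}^{\pm2}$. By the balancing axiom these are $(\theta_Y\theta_L^{-2})^{\pm1}$, for the simple summands $Y$ of $L\otimes L$. They have order $5$ in the Fibonacci case and order $8$ in the Ising case. Hence $-1$ is not an eigenvalue of $\sigma_L$.
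\end{proof}

% ======================================================================
\section{The projective cover of the unit}\label{sec:unit}
% ======================================================================

We begin with an obstruction that is not visible in the Grothendieck ring or the Cartan matrix. It needs no bound on the dimension.

\begin{proposition}\label{prop:braiding}
Let $\C$ be a finite tensor category whose semisimple objects are closed under tensor products, so that they form a fusion category $\SSS$. Suppose that $P_\one$ has length $3$ and has a noninvertible composition factor $L$. Then $L$ has a half-braiding $\sigma$ in $\SSS$ such that $\sigma_L+\id_{L\otimes L}$ is not invertible. In particular, $\SSS$ is neither a Fibonacci nor an Ising category.
\end{proposition}

\begin{proof}
The top and socle of $P_\one$ are simple and invertible, so $P_\one$ is uniserial with middle factor $L$. Let $E$ be its quotient by the socle, and let $\xi\in\Ext^1(\one,L)$ be the class of $0\to L\to E\to\one\to0$.

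\emph{Step 1: the half-braiding.} For $Y\in\SSS$ we have $\Ext^1(\one,Y)\cong\Hom(\rad P_\one,Y)=\Hom(L,Y)$, where $f\colon L\to Y$ corresponds to $f\circ\xi$. Apply this to ${}^*X\otimes Y$ and to $Y\otimes X^*$, for $X,Y\in\SSS$. By adjunction, both of the maps
\begin{align*}
\Hom(X\otimes L,Y)&\to\Ext^1(X,Y),& f&\mapsto f\circ(X\otimes\xi),\\
\Hom(L\otimes X,Y)&\to\Ext^1(X,Y),& f&\mapsto f\circ(\xi\otimes X)
\end{align*}
are bijective. So there is a unique morphism $\sigma_X\colon X\otimes L\to L\otimes X$ with
\begin{equation}\label{eq:sigma}
\sigma_X\circ(X\otimes\xi)=\xi\otimes X,
\end{equation}
and it is an isomorphism. For $f\colon X\to X'$ in $\SSS$, the maps $\sigma_{X'}(f\otimes L)$ and $(L\otimes f)\sigma_X$ both send $X\otimes\xi$ to $(\xi\otimes X')\circ f$, so they are equal. Likewise $(\sigma_X\otimes Y)(X\otimes\sigma_Y)$ sends $X\otimes Y\otimes\xi$ to $\xi\otimes X\otimes Y$, so it equals $\sigma_{X\otimes Y}$. Thus $\sigma$ is a half-braiding.

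\emph{Step 2: the sign.} Put $\eta=(L\otimes\xi)\circ\xi\in\Ext^2(\one,L\otimes L)$. Tensoring the sequence $0\to L\to E\to\one\to0$ with itself gives a commutative $3\times3$ diagram with exact rows and columns. The two Yoneda products along the boundary of such a diagram differ by a sign \cite[Chapter VIII, Section 3]{ML}. That is, $(\xi\otimes L)\circ\xi=-\eta$. Together with \eqref{eq:sigma} for $X=L$, this gives $(\sigma_L+\id)\circ\eta=0$.

\emph{Step 3: $\eta\ne0$.} The class $\eta$ is the image of $\xi$ under the connecting map of the sequence
\[
0\to L\otimes L\to L\otimes E\xrightarrow{\ \pi\ }L\to0.
\]
Suppose $\eta=0$. Then $\xi$ lifts to $\Ext^1(\one,L\otimes E)$, and a lift is represented by a map $f\colon\rad P_\one\to L\otimes E$ with $\pi f\ne0$. For simple $Y$ the object ${}^*L\otimes Y$ is semisimple, so
\[
\Hom(L\otimes E,Y)\cong\Hom(E,{}^*L\otimes Y)=\Hom(\one,{}^*L\otimes Y)\cong\Hom(L,Y).
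\]
Hence $\pi$ is the projection of $L\otimes E$ onto its top, and $f$ is surjective. This gives $d_L+1\ge d_L(d_L+1)$, which is false because $d_L>1$.

By Steps 2 and 3, $\sigma_L+\id$ is not invertible. The last assertion follows from Lemma~\ref{lem:eigen}.
\end{proof}

\begin{theorem}\label{thm:unit}
Let $\C$ be a non-semisimple finite tensor category with $N<16$.
\begin{enumerate}[label=(\alph*)]
\item Every composition factor of $P_\one$ is invertible. Moreover $|G|\ge2$ and $p_\one\ge2$.
\item If $\C$ is pointed, then $N=|G|\,p_\one\in\{4,8,9,12\}$.
\item If $\C$ is not pointed, then $|G|=p_\one=2$, $N\ge8$, and $\Rep(H_4)$ is a block subcategory of $\C$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (a), suppose that $P_\one$ has a noninvertible factor $L$, and put $d=d_L$. There are at least two orbits, so Lemma~\ref{lem:mass} gives $|G|\,p_\one<8$ and $p_\one\ge2+\sqrt2$. Hence $|G|\le2$.

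\emph{Step 1: $G$ is trivial.} Suppose $G=\{\one,g\}$. Then $p_\one<4$, so $P_\one$ has length $3$ and $d<2$. Its middle factor is $L$, so there are no extensions between invertible objects. Thus an object with only invertible factors is semisimple. Each orbit has mass at least $4+2\sqrt2>16/3$, so the only orbits are $G$ and $LG$.

Assume $L\otimes g\not\cong L$. Then the only invertible subobject of ${}^*L\otimes L$ is one copy of $\one$. So ${}^*L\otimes L$ has a noninvertible factor, which gives $d^2\ge1+d$ and $d\ge\varphi$. By Lemma~\ref{lem:mass}(b), $m(L)\ge2\varphi(2\varphi+1)>13$. Then $N>16$, a contradiction.

So $L$ is the only noninvertible simple object. It is self-dual, and $L\otimes L$ contains $\one\oplus g$. If $L$ were a factor of $L\otimes L$, we would have $d^2\ge2+d$, contrary to $d<2$. Hence $L\otimes L$ is semisimple, and it equals $\one\oplus g$. The semisimple objects form an Ising category, which contradicts Proposition~\ref{prop:braiding}.

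\emph{Step 2: the only simple objects are $\one$ and $L$.} Let $X$ be a noninvertible simple object of least dimension. By (P3), ${}^*X\otimes X$ has a factor other than $\one$, since $\Hom(\one,{}^*X\otimes X)$ is one-dimensional. So $d_X^2\ge1+d_X$. Every noninvertible simple object thus has dimension at least $\varphi$, and Lemma~\ref{lem:mass}(b) gives
\begin{equation}\label{eq:bounds}
p_\one\ge2+\varphi>3.61,\qquad p_L\ge2\varphi+1>4.23,\qquad m(L)\ge\varphi(2\varphi+1)>6.85.
\end{equation}
Any further simple object has mass at least $p_\one$, so there is at most one. Suppose there is one, say $M$. Then
\begin{equation}\label{eq:M}
m(M)=d_Mp_M<5.54\qquad\text{and}\qquad 2p_\one+m(L)<16.
\end{equation}
The second inequality and Lemma~\ref{lem:mass}(b) force $d<2$. By Lemma~\ref{lem:mass}(a),
\begin{equation}\label{eq:Mexpand}
d_Mp_M=p_\one+[M\otimes L:M]\,p_L+[M\otimes M:M]\,p_M.
\end{equation}
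Comparing with \eqref{eq:bounds} and \eqref{eq:M} shows that $[M\otimes L:M]=0$. There are three possibilities for $P_M$.
\begin{itemize}
\item $P_M$ has length at least $3$. Then $p_M\ge2d_M+1$ by (P2). So $m(M)>6.85$, contrary to \eqref{eq:M}.
\item $P_M$ has length $2$. Then $p_M=2d_M>3.23$, so the last term of \eqref{eq:Mexpand} vanishes as well. Hence $p_\one=2d_M^2>5.23$ and $2p_\one+m(L)>17$, contrary to \eqref{eq:M}.
\item $M$ is projective. Then $M\otimes L$ is projective and has no summand $M$. It has no summand $P_\one$ either: $\Hom(M\otimes L,\one)\cong\Hom(M,L^*)$ is zero, as $L^*$ is simple and not projective. So $d_Md\ge p_L\ge2d+1$. Since $d<2$, we get $d_M>5/2$ and $m(M)>6$, contrary to \eqref{eq:M}.
\end{itemize}

\emph{Step 3: the case of two simple objects.} Now $L$ is self-dual, and $d^2=a+bd$, where $a=[L\otimes L:\one]$ and $b=[L\otimes L:L]$ are positive. Lemma~\ref{lem:mass} gives
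\[
d\,p_L=p_\one+b\,p_L\qquad\text{and}\qquad 16>N\ge2+2d+2d^2.
\]
So $d<2.2$, which leaves $(a,b)=(2,1)$ and $(a,b)=(1,1)$.

In the first case $d=2$ and $p_\one=p_L$ is an integer, at least $5$. So $N=3p_L=15$, which contradicts Theorem~\ref{thm:pq}.

In the second case $d=\varphi$ and $p_L=\varphi p_\one$, so $N=(2+\varphi)p_\one$. Hence $p_\one<3+\varphi$, and $P_\one$ has length $3$. The object $L\otimes L$ has factors $\one$ and $L$, and $\one$ is both a subobject and a quotient of it. So $L\otimes L\cong\one\oplus L$. The semisimple objects form a Fibonacci category, which again contradicts Proposition~\ref{prop:braiding}.

Thus all factors of $P_\one$ are invertible. Since $P_\one\ne\one$, we have $p_\one\ge2$, and (P3) gives $|G|\ge2$. This proves (a).

For (b) and (c), let $\C_0$ be the block subcategory of Lemma~\ref{lem:mass}(c). It is not semisimple, and its dimension $|G|\,p_\one$ is a composite integer less than $16$. Theorem~\ref{thm:pq} excludes $6$, $10$, $14$ and $15$, which proves (b). If $\C\ne\C_0$, then $N\ge2|G|\,p_\one$ by Lemma~\ref{lem:mass}(a), so $|G|\,p_\one=4$. Being integral, $\C_0$ is the representation category of a quasi-Hopf algebra of dimension $4$ \cite[Proposition 6.1.14]{EGNO}. A non-semisimple quasi-Hopf algebra of dimension $4$ is twist equivalent to $H_4$ \cite{EG04}.
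\end{proof}

\begin{note}
The two configurations removed by Proposition~\ref{prop:braiding} would have dimensions $8+4\sqrt2\approx13.66$ and $(2+\varphi)^2\approx13.09$. Both are smaller than $10+2\sqrt5\approx14.47$. So our counting alone does not identify the least irrational dimension.
\end{note}

% ======================================================================
\section{Extensions of Sweedler's category}\label{sec:sweedler}
% ======================================================================

Until Section~\ref{subsec:main}, $\C$ is a finite tensor category with $G=\{\one,g\}$ which has $\C_0=\Rep(H_4)$ as a block subcategory. For a simple object $X$, let $c_X$ be the dimension of the component of ${}^*X\otimes X$ in $\C_0$. Define the \emph{weight} of $X$ by
\[
w_X:=d_X^2/c_X.
\]
Then $w_X\ge1$, with equality if and only if ${}^*X\otimes X\in\C_0$.

\subsection{Weights}

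\begin{lemma}\label{lem:weights}
Let $X\in\C$ be simple.
\begin{enumerate}[label=(\alph*)]
\item Either $P_X=X$ or $P_X\cong X\otimes P_\one\cong P_\one\otimes X$. In both cases $g\otimes X\cong X\otimes g$, and all composition factors of $P_X$ lie in $XG$.
\item $c_X\,|XG|\,p_X=4d_X$. Hence $c_X\in\{1,2,4\}$ and $m(X)=4w_X$.
\item $w_X$ is the dimension of an object of $\C$ which contains $\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), the objects $X\otimes P_\one$ and $P_\one\otimes X$ are projective of length $2$ and map onto $X$. If $X$ is not projective, both are isomorphic to $P_X$, and comparing socles gives $X\otimes g\cong g\otimes X$. Suppose that $X$ is projective. Then $X\otimes X^*$ and $X^*\otimes X^{**}$ are injective and contain $\one$. So each has the injective hull $P_g$ of $\one$ as a summand, and each maps onto $g$. By adjunction, $X\cong g\otimes X^{**}$ and $X^{**}\cong X\otimes g$. Again $g\otimes X\cong X\otimes g$.

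For (b), put $Q=X\otimes(P_\one\oplus P_g)$. This is projective of dimension $4d_X$, and its indecomposable summands are of the form $P_Y$ with $Y\in XG$. Since $Q\otimes g\cong Q$, these all occur with the same multiplicity. That multiplicity is
\[
\dim\Hom(Q,X)=\dim\Hom(P_\one\oplus P_g,{}^*X\otimes X)=c_X.
\]
This proves the formula. The remaining claims follow because $|XG|$ and $p_X/d_X$ lie in $\{1,2\}$.

Part (c) is Lemma~\ref{lem:exact}(b).
\end{proof}

Therefore $N/4$ is the sum of the weights of the orbits, and the orbit $G$ has weight $1$.

\begin{proposition}\label{prop:graded}
If all weights equal $1$, then $\C$ is faithfully graded by a group of order $N/4$, with trivial component $\C_0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:weights}(a), $\C$ is the direct sum over the orbits of the subcategories of objects with all factors in a given orbit. Let $U,V$ be simple. As ${}^*U\otimes U\in\C_0$, the object ${}^*V\otimes{}^*U\otimes U\otimes V$ is filtered by objects ${}^*V\otimes h\otimes V\cong{}^*V\otimes V\otimes h$ with $h\in G$. So it lies in $\C_0$.

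If $W,W'$ are factors of $U\otimes V$, then ${}^*W\otimes W'$ is a nonzero subquotient of this object. Hence $\Hom(W\otimes P_h,W')\ne0$ for some $h\in G$, and so $W'\in WG$. Thus all factors of $U\otimes V$ lie in one orbit. By Lemma~\ref{lem:weights}(a), this orbit depends only on $UG$ and $VG$. The resulting product on the $N/4$ orbits is associative. Its unit is $G$, and duality provides inverses.
\end{proof}

\begin{proposition}\label{prop:cases}
Suppose that $N<16$ and that $w_X>1$ for some simple $X$. Then the only orbits are $G$ and $XG$, and $d_X=\varphi$ and $c_X=1$.
\end{proposition}

\begin{proof}
The weights of the orbits other than $G$ add up to less than $3$. So the object in Lemma~\ref{lem:weights}(c) has length $2$, and $w_X=1+d_Y$ for some simple $Y$. In particular $w_X\ge2$, which leaves no room for a third orbit. Put $d=d_X$ and $c=c_X$, and let $b$ be the number of noninvertible factors of ${}^*X\otimes X$. Then
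\[
c\,w_X=d^2=c+bd\qquad\text{and}\qquad w_X\in\{2,\,1+d\}.
\]
If $w_X=1+d$, then $d<2$ and $d^2=c(1+d)$. This forces $c=1$ and $d=\varphi$, as claimed.

It remains to exclude $w_X=2$. In that case $N=12$, $bd=c$ and $d^2=2c$. So $c=2b^2$, which gives $b=1$ and $c=d=2$. Thus
\[
{}^*X\otimes X=A\oplus T,\qquad A\in\C_0,\qquad T\in\C_1\text{ simple},\qquad d_A=d_T=2.
\]
By Lemma~\ref{lem:exact}, $\C'={}_A\C_A$ is a finite tensor category of dimension $12$, and $T$ is an invertible object of $\C'$ outside the block subcategory $\C_0'={}_A(\C_0)_A$.

The category $\C_0'$ has dimension $4$ and is not semisimple. By Theorem~\ref{thm:unit}, it has exactly two simple objects, the unit $A$ and an invertible object $g'$. These are the two composition factors of the projective cover $P'$ of the unit, in $\C_0'$ and hence in $\C'$. So $\C'$ has at least three invertible objects, and Theorem~\ref{thm:unit} shows that $\C'$ is pointed. Its group of invertible objects has order $12/2=6$. Conjugation by an invertible object preserves $P'$, so $g'$ is a central involution. The group is therefore cyclic, and $g'$ is its only involution. Hence $T\otimes_AT$ is a simple bimodule not isomorphic to $A$.

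Consequently the multiplication $T\otimes_AT\to A\oplus T$ has zero component in $A$. So $T$ is a proper nonzero ideal of ${}^*X\otimes X$. But this algebra is simple, by Lemma~\ref{lem:exact}(a) for the block subcategory $\C$. This is a contradiction.
\end{proof}

\subsection{The Fibonacci case}

\begin{proposition}\label{prop:fib}
Under the hypotheses of Proposition~\ref{prop:cases}, $\C\simeq\F\boxtimes\C_0$ for a Fibonacci category $\F$.
\end{proposition}

\begin{proof}
Since $c_X=1$, Lemma~\ref{lem:weights}(b) shows that $XG$ consists of two nonprojective objects. We have ${}^*X\otimes X\cong\one\oplus L$ for some $L\in XG$. As $g$ commutes with all simple objects, also ${}^*L\otimes L\cong\one\oplus L$. Left and right duality are inverse permutations of the two-element set $XG$, so they agree on it. Hence ${}^*L\otimes L$ is self-dual, and so is $L$. Therefore the direct sums of copies of $\one$ and $L$ form a Fibonacci category $\F\subseteq\C$.

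For $U,U'\in\F$ and $Y,Y'\in\C_0$, the tensor product gives a bijection
\begin{equation}\label{eq:hom}
\Hom(U,U')\otimes\Hom(Y,Y')\xrightarrow{\ \sim\ }\Hom(U\otimes Y,U'\otimes Y').
\end{equation}
This follows by adjunction, since $L\otimes Y'\in\C_1$. The same holds with the factors in the opposite order.

Let $\mathcal{D}$ be the category of pairs $(Y,\gamma)$, where $Y\in\C_0$ and $\gamma_U\colon U\otimes Y\to Y\otimes U$ are isomorphisms, natural in $U\in\F$, with $\gamma_{U\otimes V}=(\gamma_U\otimes V)(U\otimes\gamma_V)$. It is an abelian monoidal category. We claim that the forgetful functor $\mathcal{D}\to\C_0$ is an equivalence. It is clearly faithful.

\emph{Essential surjectivity.} For $U\in\F$, both $U\otimes P_\one\to U$ and $P_\one\otimes U\to U$ are projective covers, by Lemma~\ref{lem:weights}(a). So there is an isomorphism $\gamma_U\colon U\otimes P_\one\to P_\one\otimes U$ over $U$. For $U,U'\in\F$ we have $\Hom(U\otimes P_\one,g\otimes U')=\Hom(U,g\otimes U')=0$. So a map $U\otimes P_\one\to P_\one\otimes U'$ is determined by its composite with the projection to $U'$. This shows that $\gamma$ is natural and multiplicative. Thus $P_\one\to\one$ lifts to a morphism of $\mathcal{D}$. Its kernel lifts $g$, and then $P_g\cong P_\one\otimes g$ lifts too. These are all the indecomposable objects of $\C_0$.

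\emph{Fullness.} Let $(Y,\gamma),(Y',\gamma')\in\mathcal{D}$. By the opposite form of \eqref{eq:hom}, there is a unique linear operator $\rho$ on $\Hom(Y,Y')$ with $\gamma'_L(L\otimes f)=(\rho(f)\otimes L)\gamma_L$. Multiplicativity gives
\[
\gamma'_{L\otimes L}\,(L\otimes L\otimes f)=(\rho^2(f)\otimes L\otimes L)\,\gamma_{L\otimes L}.
\]
Restricting to the summands $\one$ and $L$ of $L\otimes L$ gives $\rho^2=\id$ and $\rho^2=\rho$. So $\rho=\id$, and every $f$ is a morphism of $\mathcal{D}$.

An inverse of this monoidal equivalence provides isomorphisms $U\otimes Y\cong Y\otimes U$ which are natural and multiplicative in both variables. They make $U\boxtimes Y\mapsto U\otimes Y$ a tensor functor $\F\boxtimes\C_0\to\C$. This functor is exact, and it is fully faithful by \eqref{eq:hom}. Its image contains $P_\one$, $P_g$, $L\otimes P_\one$ and $L\otimes P_g$, which are all the indecomposable projective objects of $\C$. Every object is the cokernel of a map between projective objects, so the functor is an equivalence.
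\end{proof}

\subsection{The classification}\label{subsec:main}

The pieces are now in place for the statements of Section~\ref{sec:tech}, which we repeat here.

\begin{theorem}\label{thm:main}
Let $\C$ be a non-semisimple finite tensor category with $\FPdim(\C)<16$. Then one of the following holds.
\begin{enumerate}[label=(\alph*)]
\item $\C$ is pointed, and $\FPdim(\C)\in\{4,8,9,12\}$.
\item $\C$ is faithfully graded by $\mathbb{Z}/2$ or $\mathbb{Z}/3$, with trivial component $\Rep(H_4)$.
\item $\C\simeq\F\boxtimes\Rep(H_4)$ for a Fibonacci category $\F$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\C$ is pointed, (a) holds by Theorem~\ref{thm:unit}(b). Otherwise Theorem~\ref{thm:unit}(c) puts us in the setting of this section, with $8\le N<16$. If all weights equal $1$, Proposition~\ref{prop:graded} gives a grading by a group of order $2$ or $3$, which is (b). If not, Proposition~\ref{prop:fib} gives (c).
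\end{proof}

\begin{corollary}
The Frobenius--Perron dimensions less than $16$ of non-semisimple finite tensor categories are exactly $4$, $8$, $9$, $12$ and $10+2\sqrt5$. Up to tensor equivalence, exactly two non-semisimple finite tensor categories have dimension $10+2\sqrt5$.
\end{corollary}

\begin{proof}
The dimension is $8$ or $12$ in case (b) of Theorem~\ref{thm:main}, and $4(1+\varphi^2)=10+2\sqrt5$ in case (c). The values $4$, $8$ and $12$ are attained by $\Rep(H_4)\boxtimes\mathrm{Vec}_{\mathbb{Z}/j}$ with $j=1,2,3$. The value $9$ is attained by a Taft algebra. In case (c) there is a unique simple object $L$ with $L\otimes L\cong\one\oplus L$, and it generates $\F$. So the two Fibonacci categories give inequivalent products.
\end{proof}

\begin{corollary}\label{cor:quasi}
A non-semisimple quasi-Hopf algebra of dimension less than $16$ either has only one-dimensional simple modules, or is isomorphic as an algebra to $H_4\times M_2(\mathbb{C})$ or to $H_4\times M_2(\mathbb{C})\times M_2(\mathbb{C})$.
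\end{corollary}

\begin{proof}
Suppose that the representation category is not pointed. It is integral, so it falls under case (b) of Theorem~\ref{thm:main}. It has one or two orbits of noninvertible simple objects $X$, each of weight $1$. Then $d_X^2=c_X\in\{1,2,4\}$, and integrality forces $d_X=2$ and $c_X=4$. By Lemma~\ref{lem:weights}(b), $X$ is projective and alone in its orbit, so it contributes a factor $M_2(\mathbb{C})$. The remaining block is a basic algebra Morita equivalent to $H_4$, hence isomorphic to $H_4$.
\end{proof}

\begin{example}
Both algebras in Corollary~\ref{cor:quasi} already occur in the lists of Hopf algebras in \cite{St,Na}. For $j=2,3$, take the Hopf algebra generated by a grouplike element $h$ and an element $x$ with
\[
h^{2j}=1,\qquad hx=-xh,\qquad x^2=1-h^2,\qquad\Delta(x)=x\otimes1+h\otimes x.
\]
The central grouplike element $h^2$ grades its representation category by $\mathbb{Z}/j$. The quotient by $h^2=1$ is $H_4$, and the quotient at each other eigenvalue of $h^2$ is $M_2(\mathbb{C})$. So case (b) of Theorem~\ref{thm:main} contains categories which are not pointed, for both groups.
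\end{example}

\end{document}
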